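\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gtd}{\textsf{gtd}}
\newcommand{\conv}{\operatorname{conv}}

\title{Nearly tight centerpoint theorems for many points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A centerpoint represents a mass distribution in $\R^d$ by one point.
Pilz and Schnider showed that it can also be represented by $k$ points such that a halfspace with $j$ of these points has at least a $\frac{j}{kd+1}$-fraction of the mass.
We study the best denominator $N(k,d)$ that can replace $kd+1$.

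In every fixed dimension the factor $d$ disappears: we prove $N(k,d)=k+o(k)$ and determine the exponent of the second term.
In the plane, $N(k,2)=k+\Theta(k^{1/4})$.
For $d\ge3$, the difference $N(k,d)-k$ is of order $k^{1-1/(d-1)}$, up to a polylogarithmic factor.
When the dimension may grow, we show that $N(k,d)=\Theta(k+kd/\log k)$ for $k\ge d^{1+c}$, where $c>0$ is any constant.
Our upper bounds hold for all Borel probability measures, and thus also for point sets.
\end{abstract}

\section{Introduction}

A data set on the line can be summarized by the $k$ quantiles that cut it into $k+1$ equal parts.
A halfline that contains $j$ of them contains at least a $\frac{j}{k+1}$-fraction of the data.
For $k=1$, the counterpart in $\R^d$ is Rado's centerpoint theorem~\cite{rado}.
The \emph{Tukey depth} of a point with respect to a probability measure $\mu$ is the infimum of $\mu(h)$ over the closed halfspaces $h$ containing the point, and the theorem provides a point of depth at least $\frac1{d+1}$.
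To obtain a counterpart for larger $k$, Pilz and Schnider~\cite{ps} defined the \emph{generalized Tukey depth} of a finite set $Q$ as
\[
\gtd_\mu(Q)=\inf_{h\colon h\cap Q\ne\emptyset}\frac{\mu(h)}{|h\cap Q|}\enspace,
\]
where $h$ again ranges over closed halfspaces.
Throughout, points may coincide and are counted with multiplicity.
Measures are Borel measures, and a \emph{mass distribution} is a probability measure that vanishes on lower-dimensional sets.

Call a sequence $\alpha_1\le\dots\le\alpha_k$ \emph{attainable} in $\R^d$ if every mass distribution $\mu$ admits $k$ points such that $\mu(h)\ge\alpha_j$ whenever the closed halfspace $h$ contains $j\ge1$ of them.
The main theorem of~\cite{ps} says that a non-negative sequence is attainable if $(d-1)\alpha_k+\alpha_i+\alpha_j\le1$ for all $i+j\le k+1$.
Let
\[
N(k,d)=\inf\Bigl\{N>0 : \tfrac1N,\tfrac2N,\dots,\tfrac kN\text{ is attainable in }\R^d\Bigr\}\enspace,
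\]
so that $1/N(k,d)$ is the generalized Tukey depth that $k$ points can guarantee.
A halfspace containing all the points shows that $N(k,d)\ge k$, and the theorem of Pilz and Schnider gives $N(k,d)\le kd+1$.
Their condition forces $\alpha_k\le\frac1d$, however many points are used, and they expected that much better bounds hold in higher dimensions.

We show that in every fixed dimension the trivial lower bound is asymptotically correct, and we find the exponent of the error term.

\begin{theorem}\label{thm:main}
We have $N(k,2)=k+\Theta(k^{1/4})$.
For every fixed $d\ge3$ and all $k\ge2$,
\[
k+\tfrac1d\,k^{1-\frac1{d-1}}\ \le\ N(k,d)\ \le\ k+O\bigl(k^{1-\frac1{d-1}}\log^{b}k\bigr)\enspace,
\]
where $b=\frac32$ if $d=3$ and $b=\frac1{d-1}$ if $d\ge4$.
\end{theorem}

For $d\ge3$, the upper bound is one end of a trade-off between the depth of the individual points and the depth of the whole set.
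This trade-off is tight up to the value of a constant.

\begin{restatable}{theorem}{Tradeoff}\label{thm:tradeoff}
For every $d\ge3$ there is a constant $C_d$ with the following property.
Let $k\ge2$ and $\eta\le\frac1{d+1}$, where $\eta\ge\frac{\log^3k}{k}$ if $d=3$ and $\eta\ge\frac{\log k}{k}$ if $d\ge4$.
Then every probability measure $\mu$ on $\R^d$ admits $k$ points such that each closed halfspace $h$ containing $j\ge1$ of them satisfies
\[
\mu(h)\ \ge\ \max\Bigl\{\eta,\ \bigl(1-C_d\,\eta^{\frac1{d-1}}\bigr)\frac jk\Bigr\}\enspace.
\]
For all such $k$ and $\eta$, this fails if $C_d$ is replaced by a number smaller than $\frac1d$.
\end{restatable}

Our last result describes how many points are needed before the dimension stops mattering.

\begin{restatable}{theorem}{Uniform}\label{thm:uniform}
There is an absolute constant $C$ such that for all $k\ge2$ and $d\ge1$,
\[
\max\Bigl\{k,\ \frac{kd}{2\lceil\log_2k\rceil}\Bigr\}\ \le\ N(k,d)\ \le\ C\Bigl(k+\frac{kd}{\log(2+k/d)}\Bigr)\enspace.
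\]
\end{restatable}

Thus $N(k,d)=\Theta(k+kd/\log k)$ for $k\ge d^{1+c}$ with $c>0$ fixed, and $N(k,d)=O(k)$ holds exactly when $k$ is at least exponential in $d$.
Together, Theorems~\ref{thm:main} and~\ref{thm:uniform} improve on $kd+1$ for all $d\ge2$ as soon as $k/d$ exceeds an absolute constant.
For smaller $k$ we do not improve that bound, but Theorem~\ref{thm:uniform} shows that it is optimal up to a factor $O(\log k)$.
All our upper bounds are proved for arbitrary probability measures.

The proofs have two steps.
We first replace $\mu$ by a measure that is carried by deep points and gives no halfspace more mass than $\mu$ does.
We then choose $k$ points that approximate the new measure.
Most of the work goes into showing that little mass is lost in the first step.

\subparagraph*{Related work}
To our knowledge, $kd+1$ was the best upper bound on $N(k,d)$ so far.
It is exact for $k=1$, for $d=1$ and, by an example in~\cite{ps}, for $k=d=2$.
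Bertschinger and Schnider~\cite{bs} continued this line of work under the name of weighted $\eps$-nets, concentrating on few points and on convex sets and boxes as ranges.

The theory of $\eps$-approximations gives, in fixed dimension, $k$ points with $\mu(h)\ge\frac jk-O(k^{-1/2-1/(2d)})$~\cite{mat95}.
Relative approximations~\cite{hs} have a smaller error on light halfspaces, and the one-sided approximants of Bukh and Nivasch~\cite{bn} apply to all convex sets.
Each of these notions allows an additive error, so it says nothing about a halfspace with a single chosen point and gives no positive bound on $\gtd$.
Indeed, for the uniform measure on a circle, every finite subset of the support has depth zero.
Theorem~\ref{thm:main} shows that a purely multiplicative guarantee has the same order of error as an additive one in the plane, and a polynomially larger error for $d\ge3$.

Several of our tools come from elsewhere.
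The combination of linear programming duality with sampling follows Alon and Kleitman~\cite{ak}.
Lemma~\ref{lem:sampling} is a sampling bound of the kind developed by Clarkson and Shor~\cite{cs}; see also~\cite{gw}.
Lemma~\ref{lem:cover} uses maximal $S$-free sets, a device from integer programming (see Averkov~\cite{av}).
The configuration in Lemma~\ref{lem:grid} is adapted from the empty polytopes of Ambrus et al.~\cite{ambrus} and of Arun and Dillon~\cite{ad}.
Lemma~\ref{lem:coloring} is a variant of the size-sensitive discrepancy bounds in~\cite{deg,ezra}.

\section{Deep measures}\label{sec:tools}

Let $\mu$ be a probability measure on $\R^d$.
For $\eta>0$, let $K_\eta$ be the set of points of Tukey depth at least $\eta$.
Its complement is the union of the open halfspaces of mass less than $\eta$, so $K_\eta$ is compact and convex.
It is non-empty for $\eta\le\frac1{d+1}$.

\begin{observation}\label{obs:convex}
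A closed convex set $Z$ disjoint from $K_\eta$ satisfies $\mu(Z)<(d+1)\eta$.
\end{observation}

Indeed, if $\mu(Z)>0$, then a centerpoint of the restriction of $\mu$ to $Z$ lies in $Z$ and has depth at least $\mu(Z)/(d+1)$ with respect to $\mu$.

We say that a measure $\nu$ is \emph{dominated} by $\mu$ if $\nu(h)\le\mu(h)$ for all open halfspaces $h$.
By monotone limits, the same then holds for closed halfspaces, and $\nu(\R^d)\le1$.
We look for heavy dominated measures on $K_\eta$.
The dual object is a \emph{fractional cover} of a set $K$.
This is a function $f=\sum_{h\in H}w_h\mathbf 1_h$ with $f\ge1$ on $K$, where $H$ is a finite family of open halfspaces and the weights $w_h$ are non-negative.

\begin{lemma}\label{lem:duality}
Let $K$ be non-empty and compact, and let $m>0$.
If $\int f\,d\mu\ge m$ for every fractional cover $f$ of $K$, then some measure of mass $m$ on $K$ is dominated by $\mu$.
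\end{lemma}

\begin{proof}
The measures of mass $m$ on $K$ form a weakly compact set, in which the condition $\nu(h)\le\mu(h)$ is closed for each open $h$.
So it suffices to satisfy these conditions for a finite family $H$.
If a point of $K$ lies in no member of $H$, put all the mass there.
Otherwise choose a finite set $Y\subseteq K$ representing all patterns of membership in the halfspaces of $H$ that occur in $K$.
Maximize $\sum_{y\in Y}\nu_y$ subject to $\nu_y\ge0$ and $\sum_{y\in h}\nu_y\le\mu(h)$ for $h\in H$.
The dual program minimizes $\sum_hw_h\mu(h)$ over the fractional covers of $K$ that use $H$.
Hence the optimum is at least $m$, and we scale down an optimal solution.
\end{proof}

Given weights on $H$ and $\lambda>0$, a \emph{$\lambda$-sample} is a random subfamily of $H$ that contains each $h$ independently with probability $1-e^{-\lambda w_h}$.
A point $x$ lies in no member of the sample with probability $e^{-\lambda f(x)}$, and in expectation it lies in at most $\lambda f(x)$ members.

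\begin{lemma}\label{lem:sampling}
Let $K$ be compact and convex, and suppose that $\sum_{h\in H}w_h\mathbf 1_h\ge\delta$ on $K$.
Then a $\lambda$-sample $R$ fails to cover $K$ with probability at most $2^de^{-\lambda\delta/2}$.
\end{lemma}

\begin{proof}
If $T\subseteq H$ does not cover $K$, let $y(T)$ be the unique point of least norm in the compact convex set $K\setminus\bigcup T$.
If $y(R)$ exists, then $y(R)=y(B)$ for some $B\subseteq R$ with $|B|\le d$.
To see this, apply Helly's theorem to $\{x\in K:\|x\|<\|y(R)\|\}$ and the complements of the members of $R$.
Some at most $d+1$ of these sets have empty intersection, and the first set is among them because all others contain $y(R)$.

Generate $R$ as the union of two independent $\frac\lambda2$-samples $R_1$ and $R_2$.
Given $R$, its members belong to $R_1$ independently, each with probability at least $\frac12$.
So, given a non-covering $R$, we have $B\subseteq R_1$ with probability at least $2^{-d}$.
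In that case $y(R_1)=y(R)$, and this point lies in no member of $R_2$.
On the other hand, conditioning on $R_1$ shows that the probability that $y(R_1)$ exists and lies in no member of $R_2$ is at most $e^{-\lambda\delta/2}$.
\end{proof}

To pass from measures to points, we use the relative deviation inequality of Vapnik and Chervonenkis (see \cite[Theorem~5.1]{bbl} and~\cite{cgm}).
As halfspaces have VC-dimension $d+1$, it shows that $k$ independent random points satisfy the following with positive probability.

\begin{lemma}[Vapnik and Chervonenkis]\label{lem:vc}
Let $\eps=C_0\frac dk\log(2+\frac kd)$, where $C_0$ is a suitable absolute constant.
For every probability measure $\nu$ on a compact set $K\subset\R^d$ there is a set $Q$ of $k$ points of $K$ such that, for every closed halfspace $h$, the fraction $x=|h\cap Q|/k$ satisfies $x-\sqrt{\eps x}\le\nu(h)$.
\end{lemma}

Finally, the examples for our lower bounds may be finitely supported.

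\begin{observation}\label{obs:smooth}
If $0<\alpha_1\le\dots\le\alpha_k$ is attainable, then every finitely supported probability measure $\mu$ admits $k$ points such that each open or closed halfspace containing $j\ge1$ of them has mass at least $\alpha_j$.
\end{observation}

\begin{proof}
Spread each atom uniformly over a ball of radius $r$, and take $k$ suitable points $Q_r$ for the resulting mass distribution $\mu_r$.
Since $\alpha_1>0$, they lie in the convex hull of its support.
So $Q_r$ converges to some $Q$ along a sequence $r\to0$.
Let a closed halfspace $h$ contain $j$ points of $Q$, and let $h'$ be a slightly larger parallel halfspace that contains no further atom.
For small $r$ in the sequence, $h'$ contains at least $j$ points of $Q_r$, and $\mu(h)=\mu_r(h')\ge\alpha_j$.
An open halfspace contains a closed one with the same points of $Q$.
\end{proof}

\section{An arbitrary dimension}\label{sec:uniform}

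We begin with Theorem~\ref{thm:uniform}, whose proof shows the method in its simplest form.

\Uniform*

\begin{lemma}\label{lem:uniform}
Let $L>0$ and $\eta=\frac{e^{-L}}{2(d+1)}$.
Then some measure of mass $\frac{L}{2(L+d+1)}$ on $K_\eta$ is dominated by $\mu$.
\end{lemma}

\begin{proof}
Let $f$ be a fractional cover of $K_\eta$ and put $\lambda=2(L+d+1)$.
Let $Z$ be the closed convex set left uncovered by a $\lambda$-sample.
By Lemma~\ref{lem:sampling}, $Z$ meets $K_\eta$ with probability at most $2^de^{-L-d-1}\le\frac12e^{-L}$.
If it does not, then $\mu(Z)<\frac12e^{-L}$ by Observation~\ref{obs:convex}.
Jensen's inequality now gives
\[
\exp\Bigl(-\lambda\int f\,d\mu\Bigr)\le\int e^{-\lambda f}\,d\mu=\E\,\mu(Z)\le e^{-L}\enspace.
\]
Thus $\int f\,d\mu\ge L/\lambda$, and Lemma~\ref{lem:duality} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We start with the upper bound.
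For $k<d$ it suffices to take $k$ copies of a centerpoint, so let $k\ge d$.
Put $u=2+k/d$ and apply Lemma~\ref{lem:uniform} with $L=\frac12\log u$.
We obtain a dominated measure $\nu$ of mass $m$ on $K_\eta$, where $1/m=O(1+d/\log u)$ and $1/\eta=O(d\sqrt u)$.
Apply Lemma~\ref{lem:vc} to $\nu/m$ to get $Q\subseteq K_\eta$; here $\eps=O((\log u)/u)$.
Let $h$ be a closed halfspace with $x=|h\cap Q|/k>0$.
Then $\mu(h)\ge\eta$.
As $\sqrt{\eps x}\le(\eps+x)/2$, we get
\[
x\le\frac{2\nu(h)}m+\eps\le\Bigl(\frac2m+\frac\eps\eta\Bigr)\mu(h)\enspace.
\]
The bound follows because $\eps/\eta=O(d(\log u)/\sqrt u)=O(d/\log u)$.

For the lower bound, put $t=\lceil\log_2k\rceil$.
Let $\mu$ be the distribution of $e_{i_1}+\dots+e_{i_t}$, where $e_1,\dots,e_d$ is the standard basis and the indices are independent and uniform in $\{1,\dots,d\}$.
Suppose that $\frac1N,\dots,\frac kN$ is attainable, and take $Q$ from Observation~\ref{obs:smooth}.
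The points of $Q$ lie in the convex hull of the support, so their coordinates are non-negative and sum to $t$.

Assume first that every point of $Q$ has more than $d/2$ positive coordinates.
Then one of the halfspaces $\{x_i>0\}$ contains more than $k/2$ points of $Q$.
Its mass is at most $t/d$, so $N\ge kd/(2t)$.

Otherwise, the set $T$ of positive coordinates of some $q\in Q$ has size at most $d/2$.
Pick $i\in T$.
The halfspace $\{x_i>t\sum_{l\notin T}x_l\}$ contains $q$.
It contains $e_{i_1}+\dots+e_{i_t}$ only if one index equals $i$ and all indices lie in $T$.
So its mass is at most $\frac td\,2^{1-t}\le\frac{2t}{kd}$, and again $N\ge kd/(2t)$.
\end{proof}

\section{A fixed dimension}\label{sec:fixed}

In this section, $d\ge2$ is fixed and implicit constants may depend on it.
Our goal is the following statement.

\Tradeoff*

The proof of Lemma~\ref{lem:uniform} only looked at points that avoid the whole sample.
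To lose less mass, we also consider points that lie in a limited number of sampled halfspaces.
They do not form a convex set, but the next lemma lets us cover the relevant ones by few halfspaces.
Its bound does not depend on the size of the sample, and it is the source of the exponent $d-1$.
For a family $R$ of halfspaces, write $R(x)=\{h\in R:x\in h\}$.

\begin{lemma}\label{lem:cover}
Let $R$ be a finite family of open halfspaces, let $M\ge0$, and let $S\subseteq\R^d$ be such that
\begin{enumerate}
\item[(1)] $|R(x)|\le M$ for all $x\in S$, and
\item[(2)] if $x\in S$ and $R(y)\subseteq R(x)$, then $y\in S$.
\end{enumerate}
Let $K$ be a non-empty compact convex set disjoint from $S$.
Then $S$ can be covered by at most $2(M+1)^{d-1}$ closed halfspaces disjoint from $K$.
\end{lemma}

\begin{proof}
Assume $S\ne\emptyset$.
By (2), $S$ is the union of the finitely many closed polyhedra $\{y:R(y)\subseteq R(x)\}$ with $x\in S$, which we call \emph{pieces}.
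In particular $S$ is closed, so $K$ has an open convex neighborhood that avoids $S$.
By Zorn's lemma there is an inclusion-maximal open convex set $U\supseteq K$ that avoids $S$.
Each piece is disjoint from some open halfspace containing $U$, and by maximality $U$ is the intersection of these halfspaces.
Dropping redundant ones, we write
\[
U=\{\ell_1>0,\dots,\ell_n>0\}
\]
with affine functions $\ell_i$.
The halfspaces $\{\ell_i\le0\}$ cover $S$ and avoid $K$, so it remains to bound $n$.
As no inequality is redundant, each set $F_i=\{\ell_i=0,\ \ell_j>0\text{ for all }j\ne i\}$ is non-empty.

We claim that each $F_i$ meets $S$.
Suppose that $F_1$ does not, and put $\rho=\min\{1,\ell_2,\dots,\ell_n\}$.
For every $t>0$, the open convex set $U_t=\{\rho>0,\ \ell_1+t\rho>0\}$ contains $U\cup F_1$, and hence meets $S$ by maximality.
These sets are nested, so a single piece $Z$ meets all of them.
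Consider
\[
T=\{(-\ell_1(x),b): x\in Z,\ 0\le b\le\rho(x)\}\subseteq\R^2\enspace.
\]
This is an affine image of a polyhedron, and thus a closed polyhedron.
It has no point $(a,b)$ with $a\le0<b$, because $Z$ avoids $U\cup F_1$.
Since $Z$ meets $U_t$, the set $T$ therefore has a point $(a_t,b_t)$ with $0<a_t<tb_t\le t$.
As $t\to0$, these points accumulate at a point $(0,b)$ of $T$, which must be the origin.
The cone generated by a polyhedron containing the origin is closed.
So the cone generated by $T$ contains $\lim_{t\to0}(a_t/b_t,1)=(0,1)$.
Then $T$ has a point $(0,b)$ with $b>0$, a contradiction.

Choose $v_i\in F_i\cap S$ and let $V=\{v_1,\dots,v_n\}$.
These points are distinct, and the open segment between any two of them lies in $U$ and thus avoids $S$.
We show by induction on $r\ge1$ that a flat of dimension at most $r$ contains at most $2(M+1)^{r-1}$ points of $V$.
The case $r=d$ is the lemma.

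For $r=1$, note that no three points of $V$ are collinear.
For $r\ge2$, fix a point $u\in V$ in the flat, and let $v$ be any other such point.
By (2), every point of the open segment from $v$ to $u$ lies in a member of $R\setminus R(v)$.
As $R$ is finite, some $h\in R\setminus R(v)$ contains points of this segment arbitrarily close to $v$.
Then $v$ is on the boundary of $h$, and $u\in h$.
So all points of $V$ in the flat, except $u$, lie on the boundaries of the at most $M$ members of $R(u)$.
These hyperplanes miss $u$ and hence meet the flat in dimension at most $r-1$.
The number of points is thus at most $1+2M(M+1)^{r-2}\le2(M+1)^{r-1}$.
\end{proof}

From now on, let $\gamma=\frac1{d-1}$ if $d\ge3$, and $\gamma=\frac{15}{16}$ if $d=2$.

\begin{lemma}\label{lem:trim}
There is a constant $A=A(d)\ge1$ such that, for every $\eta>0$, some measure of mass at least $1-A\eta^\gamma$ on $K_\eta$ is dominated by $\mu$.
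\end{lemma}

\begin{proof}
If $A\eta^\gamma\ge1$, the zero measure will do.
Taking $A\ge d+1$, we may thus assume $\eta\le\frac1{d+1}$.
Let $f$ be a fractional cover of $K_\eta$ and let $0<\delta\le1$.
Take a $\lambda$-sample $R$ with $\lambda=2(d+2)/\delta$, and define
\[
S=\{x\in\R^d: |R(x)|\le4\lambda\text{ and }R\setminus R(x)\text{ covers }K_\eta\}\enspace.
\]
This set is disjoint from $K_\eta$ and satisfies both conditions of Lemma~\ref{lem:cover} with $M=4\lambda$.
By Observation~\ref{obs:convex}, every outcome of $R$ therefore gives
\[
\mu(S)\le2(4\lambda+1)^{d-1}(d+1)\eta=O(\eta\,\delta^{1-d})\enspace.
\]

Now fix $x$ with $f(x)\le1-\delta$.
By Markov's inequality, $|R(x)|>4\lambda$ has probability at most $\frac14$.
The halfspaces containing $x$ have total weight at most $1-\delta$, so the others cover each point of $K_\eta$ with weight at least $\delta$.
By Lemma~\ref{lem:sampling}, $R\setminus R(x)$ fails to cover $K_\eta$ with probability at most $2^de^{-d-2}<\frac14$.
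Thus $x\in S$ with probability at least $\frac12$, and
\[
\mu(\{f\le1-\delta\})\le2\,\E\,\mu(S)=O(\eta\,\delta^{1-d})\enspace.
\]
It follows that
\[
1-\int f\,d\mu\le\int_0^1\mu(\{f\le1-\delta\})\,d\delta
=O\Bigl(\int_0^1\min\{1,\eta\,\delta^{1-d}\}\,d\delta\Bigr)\enspace.
\]
The last integral is $O(\eta^{1/(d-1)})$ for $d\ge3$, and $O(\eta\log\frac1\eta)$ for $d=2$.
In both cases it is $O(\eta^\gamma)$, and Lemma~\ref{lem:duality} applies.
\end{proof}

When we replace a measure by $k$ points, the relative error is largest on light halfspaces.
We make room for this error by mixing the measures of Lemma~\ref{lem:trim} for many values of $\eta$.
For $\eps>0$ and $0<\beta<1$, define
\[
\psi(x)=\max\{0,\ x-\eps^\beta x^{1-\beta}\}\qquad(x\ge0)\enspace.
\]
This function is convex, vanishes on $[0,\eps]$, and is strictly increasing on $[\eps,\infty)$.
Call $(\eps,\beta)$ \emph{admissible} for $k$ if, for every probability measure $\nu$ on a compact set $K\subset\R^d$, there is a set $Q$ of $k$ points of $K$ with $\psi(|h\cap Q|/k)\le\nu(h)$ for all closed halfspaces~$h$.

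\begin{lemma}\label{lem:round}
Let $(\eps,\beta)$ be admissible for $k$, with $\beta$ fixed, and let $0\le\eta\le\frac1{d+1}$.
Then there is a set $Q$ of $k$ points, each of depth at least $\eta$, such that $k\cdot\gtd_\mu(Q)\ge1-O(\eta^\gamma+\sigma)$, where
\[
\sigma=\begin{cases}\eps^{\min\{\beta,\gamma\}}&\text{if }\beta\ne\gamma,\\ \eps^\gamma\log(2+1/\eps)&\text{if }\beta=\gamma.\end{cases}
\]
\end{lemma}

\begin{proof}
For $i\ge1$, put $\eta_i=\max\{\eta,2^{i/\beta}\eps\}$ and let $\nu_i$ be the measure on $K_{\eta_i}$ given by Lemma~\ref{lem:trim}.
The measure $\nu=\sum_{i\ge1}2^{-i}\nu_i$ is carried by $K_{\eta_1}$, and its mass $m\le1$ satisfies
\[
1-m\le A\eta^\gamma+A\sum_{i\ge1}2^{-i}\min\{1,\,2^{i\gamma/\beta}\eps^\gamma\}=O(\eta^\gamma+\sigma)\enspace.
\]
For the last step, split the sum at $2^i=\eps^{-\beta}$ into two geometric sums.
It suffices to find $Q$ with $k\cdot\gtd_\mu(Q)\ge m$.
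If $m=0$, take $k$ copies of a centerpoint.
Otherwise, apply admissibility to $\nu/m$ to obtain $Q\subseteq K_{\eta_1}$.

Let $h$ be a closed halfspace with $x=|h\cap Q|/k>0$, and put $s=\mu(h)$.
Then $s\ge\eta_1>\eps$.
Let $I\ge1$ be the largest integer with $2^{I/\beta}\eps\le s$.
For $i>I$, the halfspace $h$ misses $K_{\eta_i}$, so $\nu_i(h)=0$.
For $i\le I$ we have $\nu_i(h)\le s$.
Therefore
\[
\nu(h)\le(1-2^{-I})s\le\bigl(1-(\eps/s)^\beta\bigr)s=\psi(s)\enspace.
\]
By convexity and the choice of $Q$, we get $\psi(mx)\le m\psi(x)\le\nu(h)\le\psi(s)$.
Since $s>\eps$, this implies $mx\le s$, as required.
\end{proof}

The following example shows that a loss of order $\eta^{1/(d-1)}$ is unavoidable.

\begin{lemma}\label{lem:grid}
Let $\alpha_1\le\dots\le\alpha_k$ be attainable in $\R^d$, with $\alpha_1\ge\eta>0$ and $\alpha_j\ge gj$ for some $g>0$ and all $j$.
Then $gk\le1-\frac1d\,\eta^{1/(d-1)}$.
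\end{lemma}

\begin{proof}
Clearly $\eta\le1$.
Put $M=\lfloor(d-1)\eta^{-1/(d-1)}\rfloor$, and let $\mu$ be the uniform measure on
\[
V=\{(i_1^2,\dots,i_d^2): i_1,\dots,i_d\in\mathbb Z_{\ge0},\ i_1+\dots+i_d=M\}\enspace.
\]
We have $|V|=\binom{M+d-1}{d-1}\ge\bigl(\frac{M+1}{d-1}\bigr)^{d-1}>\frac1\eta$.
The function $\varphi(x)=\sum_l\sqrt{x_l}$ is strictly concave on the non-negative orthant and equals $M$ on $V$.
So it exceeds $M$ at every proper convex combination of points of $V$.
In particular, each point of $V$ is a vertex of $\conv V$ and has depth $1/|V|<\eta$.
The set $Q$ from Observation~\ref{obs:smooth} thus lies in $(\conv V)\setminus V$.

Let $H$ consist of the halfspaces $\{x_l>i^2\}$ with $1\le l\le d$ and $0\le i<M$.
A point $x\in\conv V$ lies in exactly $\sum_l\lceil\sqrt{x_l}\,\rceil$ of them.
On $V$ this number is $M$.
On $Q$ it is an integer that is at least $\varphi(x)>M$.
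Hence
\[
gk(M+1)\le g\sum_{h\in H}|h\cap Q|\le\sum_{h\in H}\mu(h)=M\enspace.
\]
So $gk\le1-\frac1{M+1}$, and $M+1\le d\,\eta^{-1/(d-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
By Lemma~\ref{lem:vc}, a pair $(\eps,\frac12)$ with $\eps=\Theta(\frac{\log k}k)$ is admissible.
Apply Lemma~\ref{lem:round}.
If $d\ge4$, then $\gamma<\frac12$ and $\sigma=\eps^\gamma=O(\eta^\gamma)$.
If $d=3$, then $\gamma=\frac12$ and $\sigma=O(k^{-1/2}\log^{3/2}k)=O(\eta^\gamma)$.
This gives the required points.
The last assertion follows from Lemma~\ref{lem:grid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d\ge3$]
For the upper bound we may assume that $k$ is large, and we apply Theorem~\ref{thm:tradeoff} with the smallest permitted $\eta$.
For the lower bound, let $\frac1N,\dots,\frac kN$ be attainable.
Lemma~\ref{lem:grid} with $\eta=g=\frac1N$ gives $N-k\ge\frac1dN^{1-1/(d-1)}\ge\frac1dk^{1-1/(d-1)}$.
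\end{proof}

\section{Points in the plane}\label{sec:plane}

In the plane, moving the mass to deep points is cheap, and the main error comes from choosing the $k$ points.
Random points are not good enough here, so we use colorings of low discrepancy.
We need two known results.

\begin{lemma}[Lovett and Meka~\cite{lm}]\label{lem:lm}
Let $v_1,\dots,v_p\in\R^n$ and $z\in[-1,1]^n$, and let $c_1,\dots,c_p\ge0$ satisfy $\sum_je^{-c_j^2/16}\le n/16$.
Then there is $z'\in[-1,1]^n$ with at least $n/2$ coordinates in $\{-1,1\}$ and $|\langle z'-z,v_j\rangle|\le c_j\|v_j\|_2$ for all $j$.
\end{lemma}

This is their main partial coloring lemma, with its approximation parameter tending to zero.
The second result is the shallow packing lemma for halfplanes.
For $\delta<1$ it is the classical bound on the number of $({\le}s)$-sets~\cite{cs}.

\begin{lemma}[Dutta, Ezra and Ghosh~\cite{deg,ezra}]\label{lem:packing}
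Let $P$ consist of $n$ points in the plane, and let $\frac12\le\delta\le s\le2n$.
Consider a family of subsets of $P$ of size at most $s$, each cut off by a halfplane.
If any two of them differ in more than $\delta$ points, then the family has $O(ns/\delta^2)$ members.
\end{lemma}

Coinciding points cause no problem here, as a small perturbation of $P$ preserves all subsets cut off by halfplanes.

\begin{lemma}\label{lem:coloring}
Every set $P$ of $n$ points in the plane has a coloring $\chi\colon P\to\{-1,1\}$ with $\bigl|\sum_{p\in h\cap P}\chi(p)\bigr|=O\bigl((n\,|h\cap P|)^{1/8}\bigr)$ for every closed halfplane $h$.
\end{lemma}

\begin{proof}
We first describe one round of partial coloring, starting from any $z\in[-1,1]^P$.
Let $s$ and $\delta$ range over the powers of two with $1\le s<2n$ and $\frac12\le\delta\le s$.
Among the sets $h\cap P$ of size at most $s$, choose a maximal family $\mathcal P_{s,\delta}$ whose members pairwise differ in more than $\delta$ points.
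Note that $\mathcal P_{s,1/2}$ contains all these sets.
Link each member of $\mathcal P_{s,\delta}$ to a member of $\mathcal P_{s,2\delta}$ from which it differs in at most $2\delta$ points, or to the empty set if $\delta=s$.
Call the difference of the two indicator vectors a vector of \emph{type} $(s,\delta)$.
There are $O(ns/\delta^2)$ vectors of this type by Lemma~\ref{lem:packing}, each of norm at most $\sqrt{2\delta}$.
If $|h\cap P|\le s$, then the indicator vector of $h\cap P$ is a sum of one vector of type $(s,\delta)$ for each $\delta$.

Let $D_s=B(ns)^{1/4}$ for a large constant $B$.
Give the vectors of type $(s,\delta)$ the threshold $c=\sqrt{48\log(D_s/\delta)}$ if $\delta<D_s$, and $c=0$ otherwise.
The sum of $e^{-c^2/16}$ over all vectors is
\[
O\Bigl(\sum_s\sum_\delta\frac{ns}{\delta^2}\min\Bigl\{1,\frac{\delta^3}{D_s^3}\Bigr\}\Bigr)
=O\Bigl(\sum_s\frac{ns}{D_s^2}\Bigr)
=O\Bigl(\sum_s\frac{\sqrt{ns}}{B^2}\Bigr)=O\Bigl(\frac n{B^2}\Bigr)\enspace,
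\]
which is at most $n/16$ for large $B$.
Lemma~\ref{lem:lm} thus moves at least half of the coordinates to $\pm1$.
The sum of the coordinates over a set $h\cap P$ of size at most $s$ changes by at most
\[
\sum_{\delta<D_s}\sqrt{96\,\delta\log(D_s/\delta)}=O\bigl(\sqrt{D_s}\bigr)=O\bigl((ns)^{1/8}\bigr)\enspace,
\]
and for a non-empty set we can take $s<2|h\cap P|$.

Now start with $z=0$ and repeat this round on the points whose coordinates are not yet $\pm1$.
Their number at least halves in each round, and their number in $h$ does not grow.
So the changes are bounded by a geometric series with the claimed sum.
\end{proof}

\begin{lemma}\label{lem:halving}
In the plane, a pair $(\eps,\frac78)$ with $\eps^{7/8}=O(k^{-3/4})$ is admissible for $k$.
\end{lemma}

\begin{proof}
Let $\nu$ be a probability measure on a compact set $K$.
For large $r$, Lemma~\ref{lem:vc} gives a set $Q_r$ of $2^rk$ points of $K$ with $|h\cap Q_r|/|Q_r|\le\nu(h)+\frac1k$ for all closed halfplanes $h$.
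For $i=r,\dots,1$, color $Q_i$ by Lemma~\ref{lem:coloring}, and let $Q_{i-1}$ consist of $2^{i-1}k$ points from a largest color class.

Fix $h$ and put $x_i=|h\cap Q_i|/|Q_i|$.
The bound on the coloring gives
\[
x_{i-1}\le x_i+O\bigl((2^ik)^{-3/4}x_i^{1/8}\bigr)\enspace.
\]
Summing these inequalities, we see that $X=\max_ix_i$ satisfies $X\le\nu(h)+\frac1k+O(k^{-3/4}X^{1/8})$.
If $x_0=0$, there is nothing to prove.
Otherwise $X\ge\frac1k$, and so $\frac1k\le k^{-3/4}X^{1/8}$.
Thus $X-\eps^{7/8}X^{1/8}\le\nu(h)$ if $\eps^{7/8}$ is a large enough constant multiple of $k^{-3/4}$.
Hence $\psi(x_0)\le\psi(X)\le\nu(h)$, and $Q_0$ is the required set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $d=2$]
Apply Lemma~\ref{lem:round} with $\eta=0$ and the pair from Lemma~\ref{lem:halving}.
As $\beta=\frac78<\gamma$, we have $\sigma=O(k^{-3/4})$.
So there are $k$ points with $k\cdot\gtd_\mu(Q)\ge1-O(k^{-3/4})$, and $N(k,2)\le k+O(k^{1/4})$.

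For the lower bound, let $\frac1N,\dots,\frac kN$ be attainable, and let $Q$ be the corresponding points for the uniform measure $\mu$ on the unit square.
They lie in the square.
Every open or closed halfplane $h$ satisfies
\[
|h\cap Q|-k\mu(h)\le(N-k)\mu(h)\le N-k\enspace.
\]
Applying this also to the complement of $h$ gives $\bigl||h\cap Q|-k\mu(h)\bigr|\le N-k$.
By a theorem of Alexander~\cite{alexander} (see also \cite[Chapter~6]{matbook}), for any $k$ points in the unit square there is a halfplane for which the left-hand side is $\Omega(k^{1/4})$.
\end{proof}

\section{Conclusion}

In any fixed dimension, $k$ points can reach generalized Tukey depth $(1-o(1))/k$, just as quantiles do on the line.
In the plane, the error term is governed by discrepancy.
From dimension three on, it is governed by the cost of making every point deep.
We do not know whether the logarithmic factors in Theorem~\ref{thm:main} are needed; they only enter when we pass from a measure to $k$ points.

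For $k\le d$, the bounds in Theorem~\ref{thm:uniform} differ by a factor of order $\log k$.
This gap is related to the centerflat conjecture of Bukh, Matou\v{s}ek and Nivasch~\cite{bmn}.
A bound $N(k,d)=o(kd)$ for some $k=o(d)$ would give flats of dimension less than $k$ such that every halfspace containing them has mass $\omega(1/d)$.
The best bound we know of in this range is $(1+o(1))/d$~\cite{mp}.
Finally, our proofs are existential, and it would be interesting to know how fast such points can be computed for a given point set.

\end{document}
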